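\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\DD}{\mathbb{D}}

\title[The Douglas question]{The Douglas question for $\overline{z}+h$:
a short proof by triangularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wang and Zhao that
$T_{\overline z+h}$ is invertible on the Bergman space when $h$ is in the
disk algebra and $\overline z+h$ is bounded away from zero. A M\"obius
change of variable reduces the operator to a triangular one, and the
argument principle shows that no diagonal entry vanishes. The proof works
for every bounded analytic function $h$.
\end{abstract}

\maketitle

\section{Introduction}

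Write $\DD$ for the open unit disk and $dA$ for area measure on $\DD$ with
total mass $1$. The analytic functions in $L^2(\DD,dA)$ form the Bergman
space $L_a^2$. The bounded analytic functions form the algebra $H^\infty$,
and those that extend continuously to $\overline{\DD}$ form the disk
algebra $A(\DD)$. Each $\varphi\in L^\infty(\DD)$ determines a Toeplitz
operator $T_\varphi$ on $L_a^2$ by
$$\langle T_\varphi f,g\rangle=\int_{\DD}\varphi f\overline g\,dA,
\qquad f,g\in L_a^2.$$
Its Berezin transform is
$\widetilde\varphi(z)=\langle T_\varphi k_z,k_z\rangle$, where $k_z$ is the
normalized reproducing kernel at $z$. A general reference is \cite{Zhu}.

Douglas \cite{Dou} asked whether a Toeplitz operator on the Hardy space
must be invertible when the harmonic extension of its symbol is bounded
away from zero. Wolff \cite{Wol} showed that it need not be. On the Bergman
space, the corresponding problem is as follows.

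\begin{ques}\label{Q}
For which $\varphi\in L^\infty(\DD)$ does the condition
$\inf_{\DD}|\widetilde\varphi|>0$ force $T_\varphi$ to be invertible on
$L_a^2$?
\end{ques}

Zhao and Zheng \cite{ZZ1} proved that the implication holds for
nonnegative symbols and fails for a certain radial symbol. For a bounded
harmonic symbol we have $\widetilde\varphi=\varphi$, so the hypothesis
concerns $\varphi$ itself. The real-valued harmonic case follows from the
work of McDonald and Sundberg \cite{MS}. For $\varphi=\overline z+h$, the
implication was obtained for linear $h$ in \cite{ZZ}, for quadratic $h$ in
\cite{GZZ,Tik}, and for polynomials with real coefficients in \cite{GZ}.
It cannot be read off from the Fredholm index, because Sundberg and Zheng
\cite{SZ} found a noninvertible operator $T_{\overline z+h}$ of index zero.

Wang and Zhao \cite{WZ} recently proved the implication for all
$h\in A(\DD)$. Their argument starts from the index theorem for continuous
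symbols and from the differential equation of \cite{SZ} for a function in
the kernel. Using the description of the eigenvalues due to Guo, Zhao and
Zheng \cite{GZZ}, they solve this equation and show that the solution is
continuous on $\overline{\DD}$. An extremal problem then produces a zero
of the symbol.

The proof of Theorem \ref{Main} below uses none of these steps, and it
allows any $h\in H^\infty$. We move a zero of $1+zh$ to the origin and
remove an invertible co-analytic factor. The symbol then takes the form
$u+|z|^2v$ with $u$ and $v$ analytic. The Toeplitz operator of such a
symbol is triangular, and on each circle $|z|=r$ the symbol agrees with the
analytic function $u+r^2v$. The rest is the argument principle and the
Fredholm alternative for compact operators.

Several ingredients have precedents. The zero of $1+zh$ is also the
starting point in \cite{SZ,Tik,GZZ,WZ}. Our diagonal entries correspond to
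the indicial equation of \cite{Tik} and to the exceptional values of
\cite{GZZ}; see Remark \ref{R1}. Replacing $\overline z$ by $r^2/z$ on a
circle is the familiar device of the Schwarz function. What appears to be
new is the reduction to $u+|z|^2v$, together with the use of interior
circles to exclude the exceptional values.

\section{Preliminaries}

We collect two standard lemmas, with their proofs. Both use only the
definitions and elementary function theory. Note first that, by polar
coordinates and the mean value property,
\begin{equation}\label{mean}
\int_{\DD}F(z)|z|^{2n}\,dA(z)=\frac{F(0)}{n+1},
\qquad F\in L_a^2,\quad n=0,1,2,\dots.
\end{equation}

\begin{lem}\label{basic}
Let $\varphi\in L^\infty(\DD)$ and $g\in H^\infty$.
\begin{enumerate}
\item[(a)] $T_{\varphi g}=T_\varphi T_g$ and
$T_{\overline g\varphi}=T_{\overline g}T_\varphi$. If $\inf_{\DD}|g|>0$,
then $T_g$ and $T_{\overline g}$ are invertible.
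\item[(b)] If $\tau$ is an automorphism of $\DD$, then
$T_{\varphi\circ\tau}$ is unitarily equivalent to $T_\varphi$.
\item[(c)] $T_{1-|z|^2}$ is compact.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $T_g$ is multiplication by $g$ and
$T_\varphi^*=T_{\overline\varphi}$. For (b), a change of variables shows
that $Uf=(f\circ\tau)\tau'$ is unitary on $L_a^2$ and that
$U^*T_{\varphi\circ\tau}U=T_\varphi$. For (c), the operator is diagonal in
the orthogonal basis $\{z^n\}$ since its symbol is radial, and
\eqref{mean} gives $T_{1-|z|^2}z^n=z^n/(n+2)$.
\end{proof}

The second lemma is the form of the argument principle that we need.

\begin{lem}\label{arg}
Let $\psi$ be continuous and zero-free on $\DD$, let $F$ be analytic on
$\DD$, and let $0<r<1$. If $F=z^m\psi$ on the circle $|z|=r$, where
$m\geqslant0$ is an integer, then $F$ has exactly $m$ zeros in
$|z|\leqslant r$, counted with multiplicity.
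\end{lem}

\begin{proof}
The loops $\theta\mapsto\psi(se^{\mathrm i\theta})$,
$0\leqslant s\leqslant r$, avoid $0$, and the one with $s=0$ is constant.
So they all have winding number $0$, and $F(re^{\mathrm i\theta})$ has
winding number $m$.
\end{proof}

\section{Main Results}

The case $h\in A(\DD)$ of the following statement is
\cite[Theorem 3.1]{WZ}.

\begin{thm}\label{Main}
Let $h\in H^\infty$ and $\delta>0$. If $|\overline z+h(z)|\geqslant\delta$
for every $z\in\DD$, then $T_{\overline z+h}$ is invertible on $L_a^2$.
\end{thm}

We first treat the symbols to which $\overline z+h$ will be reduced.

\begin{lem}\label{tri}
Let $\psi=u+|z|^2v$ with $u,v\in H^\infty$. If
$|\psi|\geqslant\varepsilon>0$ on $\DD$, then $T_\psi$ is invertible on
$L_a^2$.
\end{lem}

\begin{proof}
For $0<r<1$, the analytic function $u+r^2v$ equals $\psi$ on $|z|=r$. By
Lemma \ref{arg} it has no zeros in $|z|\leqslant r$, so the minimum
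modulus principle gives
\begin{equation}\label{key}
|u(z)+r^2v(z)|\geqslant\varepsilon,\qquad |z|\leqslant r<1.
\end{equation}
Letting $r\to1$, we get $|u+v|\geqslant\varepsilon$ on $\DD$. Hence, by
Lemma \ref{basic},
$$T_\psi=T_{u+v}-T_{1-|z|^2}T_v$$
is an invertible operator plus a compact one. By the Fredholm alternative,
it suffices to show that $T_\psi$ is injective.

Write a nonzero $f\in L_a^2$ as $f=z^ng$ with $g\in L_a^2$ and
$g(0)\neq0$. By \eqref{mean},
$$\langle T_\psi f,z^n\rangle
=\int_{\DD}(u+|z|^2v)\,g\,|z|^{2n}\,dA
=\frac{g(0)}{n+1}\Big(u(0)+\frac{n+1}{n+2}\,v(0)\Big).$$
This is nonzero by \eqref{key} with $z=0$ and $r^2=\frac{n+1}{n+2}$. Thus
$T_\psi f\neq0$.
\end{proof}

It remains to change variables.

\begin{proof}[Proof of Theorem \ref{Main}]
Put $\varphi=\overline z+h$, and choose $r\in(0,1)$ with $1-r^2<r\delta$.
On $|z|=r$ we have $r^2+zh=z\varphi$, which has modulus greater than
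$1-r^2$. By Lemma \ref{arg}, $r^2+zh$ has a zero in $|z|<r$, and by
Rouch\'e's theorem so does $1+zh$. Fix $a\in\DD$ with $1+ah(a)=0$.

Let $\tau(z)=(z+a)/(1+\overline az)$. The function $1+a(h\circ\tau)$
vanishes at $0$, so it equals $zv$ for some $v\in H^\infty$. Since
$(1+a\overline z)\overline{\tau(z)}=\overline z+\overline a$, we obtain
$$\psi:=(1+a\overline z)(\varphi\circ\tau)
=(\overline a+h\circ\tau)+\overline z\,\big(1+a(h\circ\tau)\big)
=u+|z|^2v,$$
where $u=\overline a+h\circ\tau\in H^\infty$. As
$|\psi|\geqslant(1-|a|)\delta$, Lemma \ref{tri} shows that
$T_\psi=T_{1+a\overline z}\,T_{\varphi\circ\tau}$ is invertible. By Lemma
\ref{basic}(a), the factor $T_{1+a\overline z}$ is invertible. Therefore
$T_{\varphi\circ\tau}$ is invertible, and by Lemma \ref{basic}(b) so is
$T_\varphi$.
\end{proof}

We close with two remarks, neither of which is used above.

\begin{rem}\label{R1}
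In the last proof, $u(0)=\overline a-1/a$ and $v(0)=a(1-|a|^2)h'(a)$, so
$$u(0)+r^2v(0)=\frac{1-|a|^2}{a}\,\big(r^2a^2h'(a)-1\big).$$
Thus the $n$th diagonal entry $u(0)+\frac{n+1}{n+2}v(0)$ of $T_\psi$
vanishes exactly when $a^2h'(a)=\frac{n+2}{n+1}$. These are the
exceptional values in \cite[Theorem 2.4]{GZZ}. Inequality \eqref{key}
excludes them all at once, since it shows that
$a^2h'(a)\notin(1,\infty)$.
\end{rem}

\begin{rem}
Theorem \ref{Main} also holds on the Bergman space with weight
$(1-|z|^2)^\alpha$, for every $\alpha>-1$. In Lemma \ref{basic}(b), take
$Uf=(f\circ\tau)(\tau')^{1+\alpha/2}$. The only other change is that the
ratio $\frac{n+1}{n+2}$ of consecutive moments of $|z|^2$ becomes
$\frac{n+1}{n+2+\alpha}$. This ratio still tends to $1$, which gives Lemma
\ref{basic}(c), and it still lies in $(0,1)$, which gives the injectivity
in Lemma \ref{tri}.
\end{rem}

\begin{thebibliography}{99}

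\bibitem{Dou} R. G. Douglas, \emph{Banach Algebra Techniques in the Theory
of Toeplitz Operators}, CBMS Regional Conference Series in Mathematics 15,
Amer. Math. Soc., 1973.

\bibitem{GZ} N. Guan and X. Zhao, Invertibility of Bergman Toeplitz
operators with harmonic polynomial symbols, \emph{Sci. China Math.} 63
(2020), 965--978.

\bibitem{GZZ} K. Guo, X. Zhao and D. Zheng, The spectral picture of
Bergman--Toeplitz operators with harmonic polynomial symbols,
arXiv:2007.07532.

\bibitem{MS} G. McDonald and C. Sundberg, Toeplitz operators on the disc,
\emph{Indiana Univ. Math. J.} 28 (1979), 595--611.

\bibitem{SZ} C. Sundberg and D. Zheng, The spectrum and essential spectrum
of Toeplitz operators with harmonic symbols, \emph{Indiana Univ. Math. J.}
59 (2010), 385--394.

\bibitem{Tik} A. Tikaradze, Invertibility of Toeplitz operators with
polyanalytic symbols, arXiv:1702.05772.

\bibitem{WZ} J. Wang and X. Zhao, The Douglas question for functions of
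the form $\overline z+h$ with $h$ in the disk algebra, arXiv:2608.22811.

\bibitem{Wol} T. Wolff, Counterexamples to two variants of the
Helson--Szeg\H{o} theorem, \emph{J. Anal. Math.} 88 (2002), 41--62.

\bibitem{ZZ} X. Zhao and D. Zheng, The spectrum of Bergman Toeplitz
operators with some harmonic symbols, \emph{Sci. China Math.} 59 (2016),
731--740.

\bibitem{ZZ1} X. Zhao and D. Zheng, Invertibility of Toeplitz operators
via Berezin transforms, \emph{J. Operator Theory} 75 (2016), 475--495.

\bibitem{Zhu} K. Zhu, \emph{Operator Theory in Function Spaces}, second
edition, Amer. Math. Soc., 2007.

\end{thebibliography}

\end{document}
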